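\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Fundamental Classes Beyond the Dimension Bound]{Fundamental Classes for Intersection Spaces Beyond the Dimension Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wrazidlo has shown that one cell attachment turns the middle perversity intersection space of a depth one Witt space into a rational Poincar\'e duality space if a certain Hurewicz homomorphism is onto. He derived this condition from the vanishing of the Banagl--Chriestenson duality obstructions when the singular strata have at most about half the dimension of their links. We remove this dimension bound for all embedded Moore approximations. For product bundles, and for flat bundles with compact Lie structure group, we need neither the bound nor any assumption on the obstructions. For arbitrary Moore approximations, on the other hand, we prove that the bound is sharp in every link dimension at least three. We also show that the Hurewicz condition is the weakest local condition that guarantees a completion. Finally, we construct Witt spaces just beyond the bound for which the duality obstructions always vanish, although no choice of Moore approximation leads to a completion.
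\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Banagl's theory of intersection spaces \cite{ban} restores Poincar\'e duality for a singular space $X$ by changing the space near its singularities. The low dimensional homology of each link is carried by a Moore approximation, and these approximations are coned off. If $X$ is a Witt space of dimension $n$, then the two middle perversities lead to a single space $IX$. This space has no fundamental class, and one would like to supply one by attaching a cell. A rational Poincar\'e duality space of dimension $n$ of the form $IX\cup e^n$ is called a \emph{Klimczak completion}. Such completions were first constructed in \cite{klim}, for isolated singularities.

For singular strata of positive dimension there are two conditions in the literature. Banagl and Chriestenson \cite{bc} associate \emph{local duality obstructions} to the link bundle, and they prove duality of the Betti numbers of $IX$ when these vanish. Wrazidlo \cite{wra} constructs a Klimczak completion when a rational Hurewicz homomorphism associated to the link bundle is onto. The second condition implies the first. The converse is proved in \cite{wra} under a simple connectivity assumption and a bound on the dimension of the singular stratum. Outside this range it is left open even for product bundles; see also the introduction of \cite{wra2}. Duality theorems of greater generality are available for chain complexes \cite{ges} and for sheaf complexes \cite{aeb}, but they do not produce a fundamental class for the space $IX$.

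In this paper we settle the question of the converse. It holds in all dimensions if the Moore approximation is a subspace of the link, and it also holds for product bundles and for several other classes. For Moore approximations that are merely maps, we determine all pairs of dimensions in which it holds. Its failure can be a property of the link bundle itself, which no change of Moore approximation repairs.

The results are stated in Section~\ref{results}, and notation is fixed in Section~\ref{notation}. Section~\ref{cones} determines the rational homotopy type of truncation cones in the positive cases. In Section~\ref{spaces} we pass to intersection spaces and prove sharpness of the dimension bound. Section~\ref{rigid} constructs the link bundles for which all truncations fail.

\section{Statement of results}\label{results}

We work with compact Thom--Mather stratified Witt spaces of depth one, as in \cite{bc,wra}. All links are assumed to be connected and of dimension at least two. A singular stratum $B$ has a smooth link bundle $\pi\colon E\to B$ with fiber $L$, where $B$, $E$ and $L$ are closed, connected and compatibly oriented. We write
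\[
b=\dim B,\qquad c=\dim L,\qquad n=b+c+1,\qquad l=\lceil (c+1)/2\rceil .
\]
The Witt condition says that $H_{c/2}(L;\Q)=0$ if $c$ is even. Let $G$ be a structure group for $\pi$, with principal bundle $P\to B$. An \emph{equivariant Moore approximation} is a $G$-map $f_<\colon L_<\to L$ that is an isomorphism on rational homology in degrees $<l$, where $H_j(L_<;\Q)=0$ for $j\ge l$. It induces the \emph{fiberwise truncation} and the \emph{truncation cone},
\[
F\colon Y=P\times_G L_<\longrightarrow E,\qquad Q=\cone(F).
\]
Removing an open tubular neighborhood of $B$ from $X$ leaves a manifold $M$ with boundary $E$, and $IX=Q\cup_E M$ is the mapping cone of $Y\to M$. If there are several singular strata, then $IX$ is the mapping cone of the disjoint union of the corresponding maps. The two conditions mentioned above read as follows.
\begin{enumerate}
\item[(O)] The local duality obstructions vanish: all cup products of reduced rational cohomology classes of $Q$ are zero in degree $n-1$.
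\item[(H)] The Hurewicz homomorphism $\pi_{n-1}(Q)\otimes\Q\to H_{n-1}(Q;\Q)$ is onto.
\end{enumerate}
By \cite[Theorems 2.1 and 4.1]{wra}, condition (H) implies both (O) and the existence of a Klimczak completion. By \cite[Theorem 2.2]{wra}, condition (O) implies (H) if $Q$ is simply connected and $n<3l$. Our first theorem has no restriction on $n$.

\begin{theorem}\label{main}
Let $X$ be a compact depth one Witt space of dimension $n$ with equivariant Moore approximations of its links. Suppose that each singular stratum satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item Condition \textup{(O)} holds, and $f_<$ is the inclusion of a compact Euclidean neighborhood retract, for instance of an invariant subpolyhedron.
\item Condition \textup{(O)} holds, and the kernel of $F^*\colon H^*(E;\Q)\to H^*(Y;\Q)$ is a principal ideal. The latter is true if $L$ is a rational homology sphere.
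\item The map $H_b(P;\Q)\to H_b(B;\Q)$ is onto. This is true if $G$ is trivial or finite, and if $G$ is a compact Lie group and $P$ is flat.
\end{enumerate}
If the truncation cones are simply connected, then they satisfy \textup{(H)}, and $IX$ has a Klimczak completion. Without this assumption, a Klimczak completion exists after attaching finitely many $2$-cells and $3$-cells to $IX$ in a way that preserves rational homology.
\end{theorem}

For a product bundle, one can take $G$ trivial and choose $f_<$ so that $Q$ is simply connected \cite[Section 4.4]{wra}. Thus every Witt space as above with trivial link bundles has an intersection space that admits a Klimczak completion. Whenever Theorem~\ref{main} gives (H), the signature comparison of \cite[Theorem 6.3(c)]{wra} applies as well. The low dimensional cells in the last assertion cannot be omitted (Remark~\ref{aspherical}).

Next we show that no weaker condition on the truncated link bundle can replace (H). The \emph{fiberwise suspension} of $\pi$ is the Witt space obtained from $E\times[0,1]$ by attaching the mapping cylinder of $\pi$ at both ends.

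\begin{theorem}\label{criterion}
For a link bundle $\pi$ with fiberwise truncation $F$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item Condition \textup{(H)} holds.
\item For every compact depth one Witt space all of whose link bundles are copies of $\pi$, with either orientation, the intersection space formed with $F$ has a Klimczak completion.
\item The intersection space of the fiberwise suspension, formed with $F$ at both ends, has a Klimczak completion.
\end{enumerate}
If $Q$ is simply connected, then they are also equivalent to:
\begin{enumerate}[(i),start=4]
\item The space $Q$ has the rational homotopy type of a wedge of spheres.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} might suggest that (O) always implies (H) for simply connected $Q$. This is false, and the exact range is the following.

\begin{theorem}\label{sharp}
Fix $b\ge0$ and $c\ge2$. Condition \textup{(O)} implies \textup{(H)} for all truncated link bundles of these dimensions with simply connected truncation cone if and only if $c=2$ or $n<3l$.

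If $c\ge3$ and $n\ge 3l$, then there is a two strata Witt space of these dimensions, with a Moore approximation, such that $Q$ is simply connected and satisfies \textup{(O)}, but $IX$ has no Klimczak completion. The structure group can be taken to be $\Z^b$, acting smoothly and effectively on $L$. For $(b,c)=(4,7)$ it can be taken to be $S^1$.
\end{theorem}

The examples in Theorem~\ref{sharp} use badly chosen Moore approximations. One may therefore still hope that (O) guarantees a completion for \emph{some} choice. Our last result shows that this freedom cannot improve the bound $n<3l$ by more than three, for infinitely many $l$.

\begin{theorem}\label{nochoice}
For every $l\ge23$ with $l\equiv3 \pmod 4$ there is a smooth link bundle $\pi$ with simply connected base and fiber, satisfying the Witt condition, with $c=2l-2$ and $n=3l+3$, which has the following properties.
\begin{enumerate}[(a)]
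\item For a suitable structure group, there is an equivariant Moore approximation with simply connected truncation cone.
\item For every structure group and every equivariant Moore approximation, \textup{(O)} holds and \textup{(H)} fails.
\item No middle perversity intersection space of the fiberwise suspension of $\pi$ has a Klimczak completion.
\end{enumerate}
\end{theorem}

As in the definition of equivariant Moore approximations in \cite[Section 3]{bc}, topological groups are allowed to act non-effectively. We use this in Theorem~\ref{nochoice}(a). We do not decide whether examples as in Theorem~\ref{nochoice} exist for $3l\le n\le 3l+2$.

\section{General notation}\label{notation}

From now on, homology and cohomology are singular with rational coefficients. Spaces are replaced by CW approximations when maps out of them are constructed. A homology class is \emph{spherical} if it lies in the image of the rational Hurewicz homomorphism. We write $Z_{(0)}$ for the rationalization of a simply connected space $Z$, and $A_{PL}$ for Sullivan's polynomial forms. Our reference for rational homotopy theory is \cite{fht}.

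A simply connected space is a \emph{rational wedge of spheres} if it is rationally equivalent to a wedge of spheres. This holds if and only if all of its reduced homology is spherical. Every simply connected suspension is an example \cite[Theorem 24.5]{fht}.

For a path connected space $Z$ with $H_1(Z)=0$, we use the following rational form of Quillen's plus construction. Attach $2$-cells to obtain a simply connected space $Z'$. Then $\pi_2(Z')\otimes\Q=H_2(Z')\to H_2(Z',Z)$ is onto. Attaching $3$-cells along classes that map to a basis gives a simply connected space $Z^+$ with $H_*(Z^+,Z)=0$. Finitely many cells suffice if $\pi_1(Z)$ is finitely generated, and we take $Z^+=Z$ if $Z$ is simply connected. By obstruction theory, maps to simply connected rational spaces extend over rational homology equivalences such as $Z\subset Z^+$.

If $Z$ is connected, $H^j(Z)=0$ for $j\ge n$, and $\widehat Z=Z\cup e^n$ is a Klimczak completion, then $H^n(\widehat Z)\ne0$. Hence
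\begin{equation}\label{restriction}
H^j(\widehat Z)\cong H^j(Z)\qquad\text{for } j<n.
\end{equation}

For a fiberwise truncation $F\colon Y\to E$ we put $\I=\ker F^*\subset H^*(E)$. Orthogonal complements refer to the Poincar\'e pairing of $E$. We need the following facts from \cite[Lemma 6.6 and Proposition 6.7]{bc} and \cite[Section 4.4]{wra}:
\begin{equation}\label{facts}
F^*\text{ is onto},\qquad \dim H^j(Y)=\dim\I^{n-1-j},\qquad \I^j=0\ \text{ for } j<l.
\end{equation}
Thus $\widetilde H^*(Q)=\I$, the space $Q^+$ is defined, and $\dim\I=\dim\I^\perp$. As $\I$ is an ideal, Poincar\'e duality gives
\[
\textup{(O)}\iff \I\subset\I^\perp\iff\I=\I^\perp\iff\I\cdot\I=0.
\]

\section{Truncation cones}\label{cones}

The aim of this section is the following local form of Theorem~\ref{main}. Its proof is given in Section~\ref{prooflocal}.

\begin{theorem}\label{local}
Under any of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{main}, the space $Q^+$ is a rational wedge of spheres. In particular, \textup{(c)} implies \textup{(O)}.
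\end{theorem}

In Sections~\ref{wedges} and~\ref{tautsection}, $F\colon Y\to E$ can be any map that satisfies \eqref{facts}.

\subsection{Rational wedges of spheres}\label{wedges}

\begin{lemma}\label{wedge}
Let $g\colon Q\to S$ be a map to a rational wedge of spheres. If $g^*$ is onto, then $Q^+$ is a rational wedge of spheres.
\end{lemma}

\begin{proof}
Extend $g$ to $Q^+\to S_{(0)}$, and write $S_{(0)}$ as a wedge of rational spheres. These spheres give a basis of $\widetilde H_*(S)$, and $g_*$ is injective. The subspace $g_*\widetilde H_*(Q)$ projects isomorphically onto some coordinate subspace. Collapsing the remaining spheres yields a rational homology equivalence from $Q^+$ to a wedge of rational spheres.
\end{proof}

Duality on $E$ propagates the Hurewicz condition from the top degree to all degrees.

\begin{proposition}\label{top}
If $H_{n-1}(Q^+)$ is spherical, then $Q^+$ is a rational wedge of spheres.
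\end{proposition}

\begin{proof}
Let $\mathcal N\subset\widetilde H^*(Q^+)=\I$ consist of the classes that vanish on all spherical classes. We claim that $\mathcal N$ is an ideal of $H^*(E)$.

By the Milnor--Moore theorem, the algebra $H_*(\Omega Q^+)$ is generated by spherical classes. The homology suspension kills decomposables, so $\mathcal N$ is the kernel of the cohomology suspension $\widetilde H^*(Q^+)\to \widetilde H^{*-1}(\Omega Q^+)$. Replace $E$ by the mapping cylinder of $F$, and put $R=A_{PL}(E)$ and $J=A_{PL}(E,Y)$. Then $\Q\oplus J$ is a commutative model for $Q^+$, which is simply connected and has finite dimensional cohomology. By the Eilenberg--Moore theorem, the cohomology suspension is induced by the inclusion
\[
sJ\longrightarrow \bigoplus_{j\ge1}(sJ)^{\otimes j}
\]
into the reduced bar construction. Since $J$ is an ideal of $R$, left multiplication on the first tensor factor makes the target a differential graded $R$-module, and the inclusion is $R$-linear. This proves the claim.

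Every nonzero graded ideal of $H^*(E)$ contains $H^{n-1}(E)$. By assumption $\mathcal N^{n-1}=0$, and so $\mathcal N=0$.
\end{proof}

\subsection{Taut truncations}\label{tautsection}

\begin{definition}
The map $F$ is \emph{taut} if its image lies in a compact set that has an open neighborhood in $E$ on which all classes of $\I$ vanish.
\end{definition}

Suppose that $F$ factors as a rational homology equivalence onto a compact Euclidean neighborhood retract $A\subset E$. Then $F$ is taut, because the inclusion into $E$ of a small neighborhood of $A$ is homotopic to a map into $A$.

\begin{proposition}\label{taut}
If $F$ is taut and $\I\subset\I^\perp$, then $Q^+$ is a rational wedge of spheres.
\end{proposition}

\begin{proof}
Choose a compact codimension zero submanifold $N\subset E$ that contains $F(Y)$ and on which $\I$ vanishes. Since $F$ factors through $N$, the kernel of $H^*(E)\to H^*(N)$ is exactly $\I$. Let $W$ be the closure of $E\setminus N$, and put $Z=N\cap W$.

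The kernel of $H^*(E)\to H^*(W)$ is the image of $H^*(E,W)=H^*(N,\partial N)$. By Lefschetz duality, it is Poincar\'e dual to the image of $H_*(N)\to H_*(E)$, which is the annihilator of $\I$. This kernel is therefore $\I^\perp$. It follows that the Mayer--Vietoris homomorphism $H^{*-1}(Z)\to H^*(E)$ has image
\[
\I\cap\I^\perp=\I .
\]

This homomorphism is induced by the map from $E$ to the unreduced suspension $SZ$ that collapses $N$ to one pole, and the complement in $W$ of a collar of $Z$ to the other pole. That map is constant on $F(Y)$, so it extends to $g\colon Q\to SZ$. As $\widetilde H^*(Q)=\I$, the map $g^*$ is onto. Now $SZ$ is homotopy equivalent to a wedge of circles and of the suspensions of the components of $Z$. Since $H^1(Q)=0$, we may collapse the circles and apply Lemma~\ref{wedge}.
\end{proof}

\begin{remark}
Tautness also explains the bound $n<3l$ of \cite{wra}. Suppose that $Y$ is a compact polyhedron of the expected dimension $n-1-l$, and deform $F$ to a PL map in general position. Its double point set has dimension at most $n-1-2l$, which is at most $l-2$ if $n<3l$. In that case $H^j(F(Y))\cong H^j(Y)$ for $j\ge l$, so $F$ is taut.
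\end{remark}

\subsection{Proof of Theorem~\ref{local}}\label{prooflocal}

(a). The subspace $Y\subset E$ is compact and locally contractible, hence a Euclidean neighborhood retract. So Proposition~\ref{taut} applies.

(b). Let $U\in\I^j$ generate $\I$. We have $j\ge2$, and $U^2=0$ by (O). Hence $U$ is the pullback of the generator under a map $Q\to S^j_{(0)}$. Compose with the reduced diagonal to obtain
\[
Q\longrightarrow E_+\wedge Q\longrightarrow E_+\wedge S^j_{(0)} .
\]
The image in reduced cohomology is $H^*(E)\cdot U=\I$, so Lemma~\ref{wedge} applies. If $L$ is a rational homology sphere, then $\I$ is principal by the Thom isomorphism for the pair $(E,Y)$ over $B$.

(c). Let $C=\cone(f_<)$. The map $P\times L\to E$ induces a map $P_+\wedge C\to Q$. Choose $z\in H_b(P)$, supported on one path component, that maps to $[B]$. By naturality of integration along the fiber, $z\times[L]$ maps to $\pm[E]$. Thus $H_b(P)\otimes H_c(C)\to H_{n-1}(Q)$ is onto.

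The reduced homology of $C$ vanishes below degree $l\ge2$, and $c\le2l-1$. The rational Hurewicz theorem \cite{kk} therefore gives a map $S^c\to C^+$ that is onto in degree $c$. Extend $P_+\wedge C\to Q^+_{(0)}$ over $P_+\wedge C^+$. The resulting map $P_+\wedge S^c\to Q^+_{(0)}$ is onto in degree $n-1$, and its source is a simply connected suspension. Hence $H_{n-1}(Q^+)$ is spherical, and Proposition~\ref{top} applies.

It remains to check the examples listed in (c). Let $G$ be a compact Lie group with identity component $G_0$, and let $P$ be flat. This includes the case of finite $G$. The characteristic classes of the flat $G_0$-bundle $P\to P/G_0$ vanish by Chern--Weil theory, so the transgressive generators of $H^*(G_0)$ extend to $P$. By Leray--Hirsch, $H_*(P)\to H_*(P/G_0)$ is onto. Finally, $P/G_0\to B$ is a finite covering and hence onto in homology. \qed

\section{Intersection spaces}\label{spaces}

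\subsection{Existence of completions}

The following gluing step is due to Klimczak \cite{klim} and Wrazidlo \cite[Theorem 6.3(a)]{wra}. We include a short proof that also covers the plus construction.

\begin{lemma}\label{completion}
For each singular stratum let $Q_i'$ be either its truncation cone $Q_i$ or $Q_i^+$. If all $H_{n-1}(Q_i')$ are spherical, then $M\cup_{\partial M}\bigvee_iQ_i'$ has a Klimczak completion.
\end{lemma}

\begin{proof}
Write $E=\partial M=\bigsqcup E_i$ and $\I=\bigoplus\I_i$. Cup products vanish on spherical classes, so $\I=\I^\perp$. Choose $\phi\colon S^{n-1}\to\bigvee Q_i'$ representing a nonzero multiple of the image of $[E]$, and let $\widehat Q$ be its mapping cone. Then $H^*(\widehat Q)\to H^*(E)$ is injective with image
\[
\widehat\I=\Q\cdot1\oplus(\I\cap1^\perp).
\]
We have $\widehat\I^\perp=1^\perp\cap(\I+\Q\cdot 1)=\widehat\I$. Lift $[E]$ to $e\in H_n(\widehat Q,E)$. The boundary map $\partial\colon H_{*}(\widehat Q,E)\to H_{*-1}(E)$ is injective. Its image is the annihilator of $\widehat\I$, which consists of the classes $x\frown[E]$ with $x\in\widehat\I$. Since $\partial(x\frown e)=\pm x|_E\frown[E]$, cap product with $e$ is an isomorphism. So $(\widehat Q,E)$ is a rational Poincar\'e duality pair. Gluing it to $(M,\partial M)$ gives a rational Poincar\'e duality space, by Mayer--Vietoris and the five lemma.
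\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorem~\ref{local} with Lemma~\ref{completion}. Each $\pi_1(Q_i)$ is a quotient of $\pi_1(E_i)$, so finitely many cells suffice to form $Q_i^+$.
\end{proof}

\subsection{The fiberwise suspension}

\begin{lemma}\label{suspension}
Let $X$ be the fiberwise suspension of $\pi$, and form $IX$ with fiberwise truncations $Y\to E$ and $Y'\to E$ at the two ends. If $IX$ has a Klimczak completion, then $H_{n-1}(IX)$ is spherical.
\end{lemma}

\begin{proof}
We have $IX\simeq\cone(Y\sqcup Y'\to E)$. This is the space $Z=Q\cup_EQ'$ with its two cone points identified, so $IX\simeq Z\vee S^1$. By \eqref{facts}, $H^1(Z)=0$ and $H^j(IX)=0$ for $j\ge n$. Let $\phi$ be the attaching map of a completion $\widehat{IX}$. Suppose that a nonzero class $x\in H^{n-1}(Z)$ vanishes on all spherical classes of $Z$, and consider
\[
x\vee\mathrm{id}\colon Z\vee S^1\longrightarrow K(\Q,n-1)\vee S^1 .
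\]
Lift $\phi$ to the infinite cyclic cover, which is a line with a copy of $Z$ at each integer. Retraction onto the $i$-th copy gives $\phi_i\in\pi_{n-1}(Z)$. The image of $\phi$ in
\[
\pi_{n-1}(K(\Q,n-1)\vee S^1)=\bigoplus_{i\in\Z}\Q
\]
has the coordinates $\langle x,\phi_i\rangle=0$. Hence $x\vee\mathrm{id}$ extends over $\widehat{IX}$. It follows that $x$ has zero product with the class of the circle in $H^*(\widehat{IX})$. By \eqref{restriction}, that class spans $H^1(\widehat{IX})$, which contradicts Poincar\'e duality. So $H_{n-1}(Z)=H_{n-1}(IX)$ is spherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Lemma~\ref{completion} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. The space $\cone(Y\sqcup Y\to E)$ retracts onto $Q$, so Lemma~\ref{suspension} gives (iii)$\Rightarrow$(i). The equivalence with (iv) follows from Proposition~\ref{top}.
\end{proof}

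\begin{remark}\label{aspherical}
Let $B$ and $L_<$ be points, and let $L$ be an aspherical rational homology $3$-sphere. All three conditions of Theorem~\ref{main} hold, but $Q\simeq L$ violates (H). By Theorem~\ref{criterion}, the resulting intersection space of the suspension of $L$ has no Klimczak completion.
\end{remark}

\subsection{Proof of Theorem~\ref{sharp}}\label{proofsharp}

We first explain how fiberwise maps give rise to equivariant Moore approximations.

\begin{lemma}\label{equivariant}
Let $F\colon B\times K\to E$ be a map over $B$ that is a Moore approximation on each fiber. Suppose that $E=P\times_GL$ with $P$ contractible. Then $F$ is, up to a homotopy equivalence of its source, the fiberwise truncation induced by a $G$-equivariant Moore approximation. A structure group with $P$ contractible always exists.
\end{lemma}

\begin{proof}
Regard a point $p\in P$ over $v\in B$ as a homeomorphism $L\to\pi^{-1}(v)$. Put
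\[
L_<=P\times K,\qquad g\cdot(p,y)=(pg^{-1},y),\qquad f_<(p,y)=p^{-1}(F(v,y)).
\]
This is an equivariant Moore approximation. The map $B\times K\to P\times_GL_<$ given by $(v,y)\mapsto[p,(p,y)]$ is a fiber homotopy equivalence, and its composite with the induced truncation is $F$. The last assertion is a theorem of Milnor \cite[Sections 3 and 5]{mil}: a connected countable simplicial complex is the base of a principal bundle with contractible total space, and every principal bundle over it is induced from this one by a continuous homomorphism.
\end{proof}

The counterexamples will be detected by their cohomology rings.

\begin{lemma}\label{ring}
Let $Z$ be connected with $H^j(Z)=0$ for $j\ge n$, and put $\m=\widetilde H^*(Z)$. Let $\Ann\m$ be the annihilator of $\m$ in $\m$. If $Z$ has a Klimczak completion, then $\dim(\m\cdot\m)=\dim(\m/\Ann\m)$.
\end{lemma}

\begin{proof}
By \eqref{restriction}, the completion gives a nondegenerate pairing on $\m$ with $\langle xy,z\rangle=\langle x,yz\rangle$. So $\Ann\m$ is the orthogonal complement of $\m\cdot\m$.
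\end{proof}

We turn to the theorem. For $n<3l$ the implication is \cite[Theorem 2.2]{wra}. For $c=2$ the Witt condition forces $L=S^2$, and Theorem~\ref{main}(b) applies.

Now let $c\ge3$ and $n\ge3l$. Put $q=l$, $p=c-l$ and $b_0=2q-1-p$. Then $1\le p<q$, and $n\ge3l$ means that $b\ge b_0$. Let
\[
W=(D^{p+1}\times S^q)\,\natural\,(D^{p+1}\times S^q),\qquad L=\partial W,\qquad B=T^b,\qquad M=B\times W .
\]
Let $X$ be the Witt space obtained from $M$ by attaching $B\times\cone(L)$ along $E=B\times L$. Denote the $p$-spheres of the two summands of $L$ by $x_1,x_2$ and the $q$-spheres by $y_1,y_2$. The map $(x_1,x_2)\colon K=S^p\vee S^p\to L$ is a Moore approximation, and it is onto on fundamental groups.

Alter the composite $S^{b_0}\times K\to K\to L$ on the top cell of the first copy of $S^{b_0}\times S^p$ by the Whitehead product $[y_1,y_2]\in\pi_{2q-1}(L)$. Pull back along a projection $T^b\to T^{b_0}$ followed by a degree one map to $S^{b_0}$. This gives $h\colon B\times K\to L$, and we put $F(v,y)=(v,h(v,y))$.

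Choose $b$ flows on $L$ with disjoint supports whose time one maps have infinite order. They define an effective action of $\Z^b$ that extends to $\R^b$. Hence $\R^b\times_{\Z^b}L\cong E$, and Lemma~\ref{equivariant} realizes $F$ with structure group $\Z^b$. The cone $Q$ is simply connected by van Kampen's theorem. Whitehead products vanish in homology, so $\I=H^*(B)\otimes H^{\ge l}(L)$. As $2l>c$, condition (O) holds.

It remains to compute the $H^*(B)$-algebra $\m=\widetilde H^*(IX)$. The inclusion $K\to W\simeq S^q\vee S^q$ is null-homotopic. So the composite of $h$ with $L\subset W$ factors, up to homotopy, through $[y_1,y_2]\colon S^{2q-1}\to W$. Passing to mapping cones gives a map $IX\to S^q\times S^q$. Let $\beta_1,\beta_2\in\m$ be the pullbacks of the two generators. Let $\alpha_1,\alpha_2$ be the standard basis of $H^p(K)$, and let $\tau\in H^{b_0}(B)$ be the pullback of the generator of $H^{b_0}(S^{b_0})$. The exact sequence of $B\times K\to M$, with connecting map $\delta$, gives
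\begin{equation}\label{additive}
\m=H^*(B)\beta_1\oplus H^*(B)\beta_2\oplus\operatorname{im}\delta,\qquad \operatorname{im}\delta\cong H^*(B)\otimes\widetilde H^*(K).
\end{equation}
The image of $\delta$ annihilates $\m$, and naturality gives
\begin{equation}\label{products}
\beta_1^2=\beta_2^2=0,\qquad \beta_1\beta_2=\pm\delta(\tau\times\alpha_1).
\end{equation}
Put $d=\dim(\tau H^*(B))>0$. Then $\m\cdot\m$ has dimension $d$, whereas $\m/\Ann\m$ has dimension $2d$. By Lemma~\ref{ring} there is no completion, and so (H) fails by Lemma~\ref{completion}. The assertion about $S^1$ is proved next.

\subsection{An example with structure group the circle}

Take $p=3$ and $q=4$. Let $G=S^1$ rotate the first coordinate of $S^4\subset\mathbb C\times\R^3$, and form $W$ as an equivariant boundary connected sum at fixed points. The fixed set $W^G$ is the boundary connected sum of two copies of $D^4\times S^2$. Denote the $2$-spheres of $L^G=\partial W^G$ by $\bar y_1,\bar y_2$. Let $G$ act trivially on $L_<=K=S^3\vee S^3$, and put
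\[
f_<=(x_1+[\bar y_1,\bar y_2],\,x_2)\colon K\longrightarrow L^G\subset L .
\]
This is an equivariant Moore approximation. Take $B=\mathbb CP^2$, $P=S^5$ and $M=P\times_GW$. Then $n=12=3l$, $Y=B\times K$, and $Q$ is simply connected.

Up to fiber homotopy equivalence, $M$ is the fiberwise wedge of two copies of the fiberwise one-point compactification of $\gamma\oplus\R^2$, where $\gamma$ is the Hopf line bundle. The Euler class of $\gamma\oplus\R^2$ is zero, so all products of the two Thom classes vanish in $H^*(M)$. On $B\times W^G$ the $i$-th Thom class restricts to $\pm e\times\bar\beta_i$, where $e$ is the Euler class of $\gamma$ and $\bar\beta_i$ is dual to $\bar y_i$. Since $H^2(K)=0$, the Thom classes vanish on $Y$. By \eqref{facts} and Leray--Hirsch, their restrictions to $E$ generate $\I$. So (O) holds.

Lift the Thom classes to $\beta_1,\beta_2\in\m$. Then \eqref{additive} holds, and the products $\beta_i\beta_j$ lie in $\operatorname{im}\delta$. Restriction to $\cone(Y\to B\times W^G)$ is injective on $\operatorname{im}\delta$, and there the products are given by the Whitehead product $[\bar y_1,\bar y_2]$ as before. We obtain \eqref{products} with $\tau=e^2\ne0$, and Lemma~\ref{ring} again excludes a completion. This finishes the proof of Theorem~\ref{sharp}. \qed

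\section{Link bundles for which every truncation fails}\label{rigid}

In this section we prove Theorem~\ref{nochoice}. We construct a truncation cone with a nonzero triple Massey product, in such a way that a relation in $H^*(E)$ forces the same value for every other truncation. Comparing Massey products through relations in the cohomology ring is also the idea behind the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{cn}.

Fix an odd integer $r\ge13$, and put
\[
p=2r-5,\qquad q=l=2r-3,\qquad c=p+q,\qquad B=S^3\times S^3\times S^p .
\]
Then $b=p+6$ and $n=6r-6=3l+3$. Let $L$ be the connected sum of five products $S^{p_i}\times S^{c-p_i}$, where $p_1=p_2=p_3=p$ and $p_4=p_5=r$. It satisfies the Witt condition. Denote the two core spheres of the $i$-th summand by $x_i$ and $y_i$, with $\dim x_i=p_i$. We call them dual to each other. All core spheres have odd dimension.

\subsection{Families of diffeomorphisms}

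Let $L^\circ$ be the complement of an open disc in $L$, with base point on the boundary. It is homotopy equivalent to the wedge of the core spheres, so its rational homotopy Lie algebra is free on the $x_i$ and $y_i$. Let $\D=\Diff_\partial(L^\circ)$ be the group of diffeomorphisms that are the identity near the boundary. For $\theta\in\pi_j(\D)$ with $j\ge1$ and $x\in\pi_m(L^\circ)$, let $\theta x\in\pi_{m+j}(L^\circ)$ be the difference class of the two maps
\[
S^j\times S^m\to L^\circ,\qquad (v,y)\mapsto\theta_v(x(y)),\qquad (v,y)\mapsto x(y).
\]
Rationally, $\theta$ acts as a derivation, and Samelson products act as commutators up to sign. This is the standard description of homotopy automorphisms by derivations; see \cite[Theorem 1.2 and Section 3]{bm}.

The next lemma is a point-pushing version of the Borromean families used by Watanabe \cite{wat}; see also \cite{bw}.

\begin{lemma}\label{tripod}
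Let $\sigma_0,\sigma_1,\sigma_2$ be core spheres of three different summands, with duals $\sigma_i^*$. Suppose that their dimensions satisfy $m_0\ge m_1,m_2$ and $j:=m_0+m_1+m_2-c-1\ge1$. Then there is $\theta\in\pi_j(\D)$ with the following properties.
\begin{enumerate}[(1)]
\item It is supported in a thin neighborhood $V$ of parallel copies of the $\sigma_i$ joined by two arcs. The only core spheres that meet $V$ are the $\sigma_i^*$.
\item Rationally, each $\theta\sigma_i^*$ lies in the Lie subalgebra generated by $\sigma_0,\sigma_1,\sigma_2$. Setting $\sigma_0=0$ in $\theta\sigma_0^*$ gives $\pm[\sigma_1,\sigma_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the parallel copies and the arcs so that they also miss the paths joining the core spheres to the base point. Then $V$ is the boundary connected sum of the three manifolds $S^{m_i}\times D^{c-m_i}$, and each $\sigma_i^*$ meets $V$ in a cocore disc. For any family supported in $V$, the difference class $\theta\sigma_i^*$ therefore comes from $\pi_*(V)$.

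Let $Z$ be the boundary connected sum of the $S^{m_i}\times D^{m_0+1-m_i}$ for $i=1,2$, and let $Z'$ be the complement of the interior of a ball $D\subset \operatorname{int}Z$. Put $a=c-m_0-1$. We can identify $V$ with $Z'\times D^a$ so that $\sigma_0$ corresponds to $\partial D$ and $\sigma_0^*\cap V=\gamma\times D^a$, where $\gamma$ is an arc from $\partial Z$ to $\partial D$. Consider the fibration
\[
\Diff_\partial(Z')\longrightarrow\Diff_\partial(Z)\longrightarrow\operatorname{Emb}(D,\operatorname{int}Z).
\]
Its base is homotopy equivalent to the frame bundle of $Z$, which is trivial. So $[\sigma_1,\sigma_2]\in\pi_{j+a+1}(Z)$ lifts to the base, and the connecting homomorphism gives $\psi\in\pi_{j+a}(\Diff_\partial(Z'))$. For $v\in D^j$ define
\[
\theta_v(z,w)=(\psi_{(v,w)}(z),w),\qquad (z,w)\in Z'\times D^a .
\]
Then $\theta\sigma_0^*$ is the difference class of the family of arcs $\psi(\gamma)$ and the constant family $\gamma$. By construction, $\psi$ has a null-homotopy in $\Diff_\partial(Z)$ during which the end of $\gamma$ on $\partial D$ sweeps out $[\sigma_1,\sigma_2]$, while the other end stays fixed. So this difference class maps to $\pm[\sigma_1,\sigma_2]$ in $\pi_*(Z)$.
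\end{proof}

Put $\omega=[x_4,x_5]\in\pi_{2r-1}(L^\circ)$. For $i\le3$, apply the lemma to $(x_i,x_4,x_5)$ to obtain $D_i\in\pi_2(\D)$. Using different parallel copies, we arrange that $D_1$ and $D_2$ have disjoint supports. Each $D_i$ fixes all spheres $x_k$ pointwise. No bracket of $x_i,x_4,x_5$ that involves $x_i$ has dimension $2r-1$. Hence, rationally,
\begin{equation}\label{Di}
D_iy_i=\pm\omega,\qquad D_iy_k=0\quad\text{for } k\le3,\ k\ne i .
\end{equation}

Next apply the lemma to $(y_1,y_2,y_3)$ to obtain $\theta'\in\pi_{p+3}(\D)$. It fixes $x_4$ and $x_5$. For $i\le3$, the class $\theta'x_i$ is a rational linear combination of $[y_1,y_2]$, $[y_1,y_3]$ and $[y_2,y_3]$, because $q$ is odd. For $i=1$, the coefficient of $[y_2,y_3]$ is $\pm1$. Let $\theta\in\pi_{b-1}(\D)$ be the Samelson product of $D_3$ and $\theta'$. Then $\theta x_i=\pm D_3\theta'x_i$, and so, rationally,
\begin{equation}\label{theta}
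\theta x_i=\lambda_i[\omega,y_2]+\mu_i[\omega,y_1]\quad(i\le3),\qquad\lambda_1\ne0,\qquad\theta x_4=\theta x_5=0 .
\end{equation}

\subsection{The bundle and one truncation}

Since $D_1$ and $D_2$ have disjoint supports, they define a $\D$-bundle over $S^3\times S^3$ with these clutching functions on the two factors. Let $E_0$ be the associated $L$-bundle, pulled back to $B$. Define $\pi\colon E\to B$ by altering the classifying map of $E_0$ on the top cell of $B$ by $\theta\in\pi_b(B\D)$. We give both bundles smooth structures. They agree over the complement $B'$ of the open top cell. Put
\[
K=\bigvee_iS^{p_i},\qquad B_1=\pt\times S^3\times S^p,\qquad B_2=S^3\times\pt\times S^p .
\]

We construct a truncation $B\times K\to E$ one sphere at a time. For $m\in\{p,r\}$, let $\Gamma_m$ be the abelian group of homotopy classes of fiberwise pointed maps from $B'\times S^m$ to the $L^\circ$-bundle over $B'$. The obstructions to extending such a map over $B$, in the $L^\circ$-subbundles of $E_0$ and of $E$, are homomorphisms
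\[
\partial_0,\ \partial\colon\Gamma_m\longrightarrow\pi_{m+b-1}(L^\circ).
\]
By the definition of $E$, we have $\partial\eta=\partial_0\eta\pm\theta(\eta|_{\pt})$. The spheres $x_i$ are fixed by the families that define $E_0$. So they give elements $x_i\in\Gamma_{p_i}$ with $\partial_0x_i=0$, and hence $\partial x_i=\pm\theta x_i$.

For $k=1,2$, choose a disc $\Delta_k$ in the open top cell of $B_k$, which has dimension $p+3$. Let $\eta_k\in\Gamma_p$ be trivial outside $\Delta_k$, and given over $\Delta_k$ by
\[
[y_1,y_2]\in\pi_{2p+3}(L^\circ)=\pi_{p+3}(\Omega^pL^\circ).
\]
The product of $\Delta_k$ with the remaining factor $S^3$ meets $B'$ only in $\Delta_k$. Over this product, $E_0$ is pulled back from the bundle over $S^3$ with clutching function $D_k$. Extending $\eta_k$ trivially outside the product, we find $\partial\eta_k=\partial_0\eta_k=\pm D_k[y_1,y_2]$. By \eqref{Di}, rationally,
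\[
\partial\eta_1=\pm[\omega,y_2],\qquad\partial\eta_2=\pm[\omega,y_1].
\]
Compare this with \eqref{theta}, clear denominators, and take a further multiple to remove torsion. We obtain integers $N\ne0$, $n_i$ and $n_i'$, with $n_1\ne0$, such that
\[
Nx_i+n_i\eta_1+n_i'\eta_2\quad(i\le3),\qquad Nx_4,\qquad Nx_5
\]
all lie in the kernel of $\partial$. Their extensions form a map
\[
F\colon B\times K\longrightarrow E
\]
over $B$ that is a Moore approximation on each fiber. As $E$ is simply connected, Lemma~\ref{equivariant} gives Theorem~\ref{nochoice}(a).

\subsection{The cohomology of the total space}

Let $s,t,\varepsilon$ generate the reduced cohomology of the three factors of $B$. Let $\alpha_i,\beta_i\in H^*(L)$ be the classes dual to the homology basis $x_i,y_i$. The algebra $\Lambda=H^*(S^3\times S^3)$ lives in degrees $0,3,6$. As a $\Lambda$-module, $H^*(B)\otimes H^*(L)$ is free on the following generators, where $i\le3$ and $k\in\{4,5\}$.
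\[
\begin{array}{c|ccccc}
\text{generator}&1&\alpha_k&\varepsilon,\ \alpha_i&\varepsilon\alpha_k&\varepsilon\alpha_i\\
\text{degree}&0&r&2r-5&3r-5&4r-10\\[3pt]\hline
\rule{0pt}{12pt}\text{generator}&\beta_i&\beta_k&\varepsilon\beta_i,\ \alpha_1\beta_1&\varepsilon\beta_k&\varepsilon\alpha_1\beta_1\\
\text{degree}&2r-3&3r-8&4r-8&5r-13&6r-13
\end{array}
\]
Since $r\ge13$, this module is zero in the degrees
\begin{equation}\label{gaps}
r+1,\quad 2r-4,\quad 3r-7,\quad 3r-4,\quad 3r-3,\quad 4r-6,\quad 5r-11,\quad 6r-16 .
\end{equation}
By the first three gaps, all classes $\alpha_j$ and the classes $\beta_4,\beta_5$ survive in the Serre spectral sequence of $E$. The possible targets of differentials on $\beta_1,\beta_2,\beta_3$ have degree $2r-2$. They map injectively to the spectral sequence of $B\times K$, so they are not hit. Thus all $\alpha_j$ and $\beta_j$ extend to $E$, and by Leray--Hirsch the table describes $H^*(E)$. We keep the same names for the extensions.

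\begin{lemma}\label{cohomology}
For every fiberwise truncation of $E$, the ideal $\I$ is generated by $\beta_1,\dots,\beta_5$. It satisfies $\I\cdot\I=0$ and $\I^{4r-4}=0$. After rescaling $s$ and $t$ by nonzero constants, we have
\begin{equation}\label{relation}
\alpha_4\alpha_5=s\beta_1+t\beta_2\qquad\text{in }H^*(E).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\to E$ be any fiberwise truncation. By Leray--Hirsch, the upper half of the table restricts to a $\Lambda$-basis of $H^*(Y)$. So $H^*(Y)$ vanishes in degrees $2r-3$ and $3r-8$, and all $\beta_j$ lie in $\I$. Hence $\I$ is the $\Lambda$-span of the lower half of the table, which is zero in degree $4r-4$. The products of two classes $\beta_j$ vanish by the last three gaps in \eqref{gaps}.

The group $H^{2r}(E)$ has the basis $s\beta_i,t\beta_i$ with $i\le3$. Over the first factor $S^3$, the $L^\circ$-bundle is built from $S^3\vee L^\circ$ by attaching one cell for each core sphere. The cell belonging to $y_i$ is attached by $[\iota_3,y_i]\pm D_1y_i$. By \eqref{Di} and the duality between Whitehead products and cup products, $\alpha_4\alpha_5$ restricts there to a nonzero multiple of $s\beta_1$. In the same way it restricts to a nonzero multiple of $t\beta_2$ over the second factor.
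\end{proof}

\subsection{A Massey product}

We use the same symbols for cohomology classes and for cocycles in $A_{PL}$ that represent them. Given finitely many truncations, we replace $E$ by the mapping cylinder of their disjoint union. Their sources are then disjoint subspaces, and we can choose cocycles $\beta_1,\beta_2$ that vanish on all of them. For each truncation $Y$, the equation $\I\cdot\I=0$ provides a form
\[
u\in A_{PL}(E,Y)\qquad\text{with}\qquad du=\beta_1\beta_2 .
\]
As $\beta_1$ has odd degree, $\beta_1u$ is a cocycle. Up to sign it represents the Massey product $\langle\beta_1,\beta_1,\beta_2\rangle$ in the truncation cone. This product has no indeterminacy, again because $\I\cdot\I=0$.

\begin{lemma}\label{nonzero}
For the truncation $F$ constructed above, $[\beta_1su]\ne0$ in $H^{n-1}(E)$.
\end{lemma}

\begin{proof}
The class $s$ is a nonzero multiple of the Poincar\'e dual of $E_1=\pi^{-1}(B_1)$. By naturality, it suffices to show that the Massey product is nonzero for the restriction $F_1\colon B_1\times K\to E_1$ of $F$.

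Over $B_1\subset B'$ there is a second truncation $F_0=(Nx_1,\dots,Nx_5)$, with the same kernel. It is a rational homology equivalence onto a subbundle whose fiber is the union of the $x_i$ with their paths to the base point. So it is taut. Choose cocycles $\beta_1,\beta_2$ and forms $u_0,u_1$ as above for $F_0,F_1$. By Proposition~\ref{taut}, the cone of $F_0$ is a rational wedge of spheres, and so $[\beta_1u_0]=0$. By the table,
\[
[u_1-u_0]=\sum_{i\le3}\kappa_i\,t\varepsilon\alpha_i\in H^{4r-7}(E_1)
\]
with $\kappa_i\in\Q$. Hence $[\beta_1u_1]=\pm\kappa_1\,t\varepsilon\alpha_1\beta_1$, and we must show that $\kappa_1\ne0$.

Let $Z=B_1\times S^p\subset B_1\times K$ correspond to the first sphere. It has dimension $2q-1$. The map $F_1|_Z$ is obtained from $F_0|_Z$ by adding $n_1[y_1,y_2]$ on a disc. So these maps are the boundary values of a map
\[
C=(Z\times[0,1])\,\#\,(S^q\times S^q)\longrightarrow E_1
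\]
that sends the two $q$-spheres to $\pm n_1y_1$ and $y_2$. Since $H^{q-1}(Z)=0$, we have $H^q(C,\partial C)=H^q(S^q\times S^q)$, and so $\int_C\beta_1\beta_2=\pm n_1$. The form $u_1$ vanishes on $Z\times\{1\}$, and $u_0$ vanishes on $Z\times\{0\}$. Stokes' theorem gives
\[
\int_{Z\times\{0\}}(u_1-u_0)=\pm\int_Cdu_1=\pm n_1\ne0 .
\]
The left side is a multiple of $\kappa_1$.
\end{proof}

\begin{lemma}\label{independent}
Let $Y,Y'$ be two fiberwise truncations of $E$, with forms $u,u'$ as above. Then $s(u-u')$ is exact.
\end{lemma}

\begin{proof}
By \eqref{relation} there is $w\in A_{PL}(E)$ with $dw=\alpha_4\alpha_5-s\beta_1-t\beta_2$. The cocycle $\alpha_5\beta_2$ vanishes on $Y$ and has degree $3r-3$. Since $H^*(E,Y)=\I$, the list \eqref{gaps} shows that $\alpha_5\beta_2=dv$ with $v\in A_{PL}(E,Y)$. Put
\[
z=w\beta_2+\alpha_4v-su\in A_{PL}(E,Y).
\]
The cocycles $\alpha_4$, $s$ and $\beta_2$ have odd degree, so
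\[
dz=(\alpha_4\alpha_5\beta_2-s\beta_1\beta_2)-\alpha_4\alpha_5\beta_2+s\beta_1\beta_2=0 .
\]
As $\I^{4r-4}=0$, the form $z$ is exact. Define $v'$ and $z'$ for $Y'$, using the same $w$. Then
\[
z-z'=\alpha_4(v-v')-s(u-u').
\]
The cocycle $v-v'$ has degree $3r-4$, so it is exact by \eqref{gaps}. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{nochoice}}

Part (a) has been proved, and (O) holds for all truncations by Lemma~\ref{cohomology}. By Theorem~\ref{criterion}, the rest of (b) follows from (c).

For (c), let $IX\simeq\cone(Y\sqcup Y'\to E)$ be formed with arbitrary fiberwise truncations $Y$ and $Y'$. Choose $\beta_1,\beta_2$ to vanish on $Y$, on $Y'$ and on the source of $F$. Lemmas~\ref{nonzero} and~\ref{independent} show that the form $u$ belonging to $Y$ satisfies $[\beta_1su]\ne0$, and that $su-su'=d\rho$ for some form $\rho$. Choose a form $\rho'$ that vanishes on $Y$ and agrees with $\rho$ on $Y'$. Then
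\[
\bar u=su-d\rho'\in A_{PL}(E,Y\sqcup Y'),\qquad d\bar u=\beta_1\cdot s\beta_2 .
\]
So $\beta_1\bar u$ represents, up to sign, an element of the Massey product
\[
\langle\beta_1,\beta_1,s\beta_2\rangle\subset H^{n-1}(IX).
\]
This element is nonzero, because it restricts to $[\beta_1su]$ on $E$. By naturality of Massey products, it vanishes on all spherical classes. Hence $H_{n-1}(IX)$ is not spherical, and Lemma~\ref{suspension} shows that $IX$ has no Klimczak completion. \qed

\end{document}
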